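\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Nearest-neighbor coloring has no safe margin\\ in dimension five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform points fall in the cube $[-1,1]^d$, whose center is blue and whose boundary is red, and each point copies the color of the nearest colored site. It has been an open question whether the blue region almost surely stays away from the boundary. We prove that it does not when $d\ge5$: with positive probability, it meets the boundary along a set of positive Hausdorff dimension. As $d\to\infty$, the dimension of this contact set is $d-1-\nu+o(1)$, where $\nu\approx2.54$ is the first zero in the index of a Hermite function. The blue region also reaches a red ball when $d\geq5$, and even a red line segment when $d$ is large.
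\end{abstract}

\section{Introduction}

We consider a random competition between two colors in Euclidean space. Points rain down on a cube, and every newcomer adopts the color of the nearest site that already has one. One can think of two species dividing a territory, each individual descending from its closest older neighbor. We ask whether a set that is red from the start is always protected by a red buffer, or whether blue points can accumulate on it.

\medskip
This model was studied by Preater \cite{Preater} and Aldous \cite{Aldous}, and its genealogy is the on-line nearest-neighbor tree, see \cite{LM}. Preater showed that the interface between the colors has zero Lebesgue measure. Basdevant, Blanc, Curien and Singh \cite{BBCS} proved that its Hausdorff dimension lies strictly between $d-1$ and $d$. It follows from \cite{Preater,BBCS} that an isolated seed is a.s.\ surrounded by a ball of its own color. For an extended red set, the same arguments only produce a buffer with positive probability. Whether a buffer exists almost surely is discussed before Corollary 1 of \cite{Preater}. It is the ``safe margin'' problem of \cite[Open question 1.4]{BBCS}, where it is posed for a segment or a ball, with emphasis on the plane. Basdevant and Singh \cite{BS} state it as an open problem for the cube $[-1,1]^d$ with a blue center and a red boundary. They prove that on a large regular tree, blue gets next to the red leaves with probability tending to one, and they contrast this with the Euclidean model.

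\medskip
We show here that in dimension five and higher there is no safe margin, so that exponential volume growth is not needed for blue to reach the boundary. The mechanism is a competition between two exponents. At scale $r$, a face of the cube offers about $r^{-(d-1)}$ places for a blue point. At each place, the ancestral path of a point avoids the face with a probability that is a power of $r$, and this power turns out to stay bounded as $d$ grows. The difficulty is that an ancestral path is not a random walk, since it must avoid all the balls that it has already found empty.

\medskip
We now define the model. Let $Q=[-1,1]^d$, let $K\subset Q$ be a nonempty closed set, colored red, and let $b_0\in(-1,1)^d\setminus K$ be a blue seed. Independent uniform points fall successively in $Q$. Each one takes the color of the nearest site among $K$, $b_0$ and the earlier points. Let $\mathcal B$ be the closure of the set of blue points. We call
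\[
\C:=\mathcal B\cap K
\]
the \emph{contact set}. The set $K$ has a safe margin if $\C=\emptyset$ a.s.

\subsection{Main results}

\subsubsection{The cube with a red boundary}

\begin{theorem}[\textbf{Blue reaches the boundary}]\label{thm:cube}
Let $d\ge5$, $K=\partial Q$ and $b_0=0$. With positive probability, the contact set $\C$ is nonempty and has positive Hausdorff dimension.
\end{theorem}

In large dimension we can identify the size of $\C$. For $m\ge1$, set
\begin{equation}\label{eq:nu}
\nu_m:=\inf\frac{\frac12\int_{\R^m}|\nabla f|^2e^{-|x|^2}dx}{\int_{\R^m}f^2e^{-|x|^2}dx},\qquad \nu:=\nu_1,
\end{equation}
where the infimum is over nonzero smooth radial functions with compact support in $\{|x|>1\}$. This is the principal Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator outside the unit ball. Let $H_\beta$ be the Hermite function, that is, the solution of $H''-2xH'+2\beta H=0$ with $H_\beta(x)\sim(2x)^\beta$ at $+\infty$. It satisfies $H_\beta'=2\beta H_{\beta-1}$, see \cite[Chapter 10]{Lebedev}. Then $\nu$ is the smallest $\beta>0$ with $H_\beta(1)=0$. The Hermite polynomials $H_2$ and $H_3$ show that $2<\nu<3$, and numerically $\nu\approx2.54$. This constant is a one-sided analogue of Breiman's exponents for Brownian motion and square-root boundaries \cite{Breiman}.

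\begin{theorem}[\textbf{Dimension of the contact set}]\label{thm:dim}
Let $K=\partial Q$, $b_0=0$ and $\eps>0$. For all sufficiently large $d$,
\[
\dim_H\C\le d-1-\nu+\eps\quad\text{a.s.},\qquad \P\bigl(\dim_H\C\ge d-1-\nu-\eps\bigr)>0 .
\]
\end{theorem}

\subsubsection{Balls, segments and other red sets}

Let $D$ be the connected component of $(-1,1)^d\setminus K$ that contains $b_0$, and let $1\le k\le d-1$. We say that $\Sigma\subset K$ is an \emph{exposed piece of dimension $k$} if there is an open set $O\supset\Sigma$ with two properties:
\begin{itemize}
\item some $C^1$ diffeomorphism from $O$ onto $\R^d$ maps $\Sigma$ onto $\R^k\times\{0\}$;
\item some connected component $O^+$ of $O\setminus\Sigma$ is contained in $D$.
\end{itemize}
The boundary of the cube and a closed ball inside the cube have exposed pieces of dimension $d-1$. A segment inside the cube has exposed pieces of dimension $1$.

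\begin{theorem}[\textbf{General red sets}]\label{thm:general}
Assume that $K$ has an exposed piece of dimension $k$.
\begin{enumerate}
\item If $d\ge5$ and $k=d-1$, then $\P(\dim_H\C>0)>0$.
\item There is an absolute constant $d_0$ such that, if $d\ge d_0$, then $\P(\dim_H\C>0)>0$ whatever the value of $k\in\{1,\dots,d-1\}$.
\item For every $\eps>0$ there is $m$ such that, if $d$ is large enough and $k\le d-m$, then $\P(\dim_H\C\ge k-\eps)>0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:cube} is a special case of Item 1. Item 3 says that, in large dimension, the contact set on a red segment can have dimension arbitrarily close to one.

\begin{remark}
\begin{enumerate}
\item Since a buffer exists with positive probability (see \cite{Preater,BBCS,BS}), the probability of contact in Theorem \ref{thm:cube} lies strictly between $0$ and $1$.
\item Isolated red points have a safe margin. Hence Theorem \ref{thm:cube} is false for $d=1$, and Theorem \ref{thm:general} is false for $k=0$. This paper does not decide the dimensions $d=2,3,4$, and we do not claim that $5$ is the optimal threshold.
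\end{enumerate}
\end{remark}

\subsection*{Outline of the paper}

Section \ref{s:process} describes the ancestral path of a point by a Markov chain and gives two ways of controlling its memory. It also introduces \emph{attainable} exponents, which bound from below the probability that the path escapes from a linear subspace. In Section \ref{s:contact}, we show by a branching construction that an attainable exponent smaller than $k$ forces contact. Section \ref{s:five} produces such an exponent for $k=d-1$ and $d\ge5$. Section \ref{s:large} compares the ancestral path with an Ornstein--Uhlenbeck process for large $d$, and proves the remaining statements.

\section{The ancestral process}\label{s:process}

\subsection{Construction of the ancestral process}

We normalize Lebesgue measure, written $\vol$ or $dz$, so that the open ball $B(z,r)$ has volume $r^d$. The \emph{rain} is a Poisson process on $\R^d\times(0,\infty)$ with intensity $dz\,dt$. Its points in $Q$, taken in order of arrival, generate the coloring. The \emph{parent} of a rain point is the nearest rain point of $\R^d$ that arrived before it.

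An initial state consists of a point $z_0$, a set $W_0$ that is empty or an open ball, and a number $V_0>0$ with $V_0\ge\vol(W_0)$. Given further points $z_1,z_2,\dots$, set
\[
R_i:=|z_{i+1}-z_i|,\quad B_i:=B(z_i,R_i),\quad W_{i+1}:=W_i\cup B_i,\quad V_i:=V_0+\vol(W_i\setminus W_0),\quad \rho_i:=V_i^{1/d}.
\]
The sequence is \emph{admissible} if $z_{i+1}\notin W_i$ for all $i$. In that case $z_n\notin W_n$ for all $n\ge1$. If $t_0>\dots>t_n>t_{n+1}=0$, the space-time region formed by $W_0\times(0,t_0)$ and the sets $B_i\times(0,t_i)$, $i\le n$, has measure
\begin{equation}\label{eq:measure}
\sum_{i=0}^n(t_i-t_{i+1})\vol(W_{i+1}).
\end{equation}
We will combine this with the multivariate Mecke formula \cite[Theorem 4.4]{LP}. Suppose that we count tuples of rain points for which a region determined by the tuple contains no other rain point. The formula states that the expected count is the integral, over tuples, of $e^{-\text{(measure of the region)}}$. Integrating out the arrival times leads to the following chain.

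\begin{defi}
The \emph{ancestral process} is the Markov chain $(z_n,W_n,V_n)$, with filtration $(\F_n)$, in which $z_{n+1}$ has conditional density $V_nV_{n+1}^{-2}\,1_{\{z_{n+1}\notin W_n\}}$. Thus, given $z_0$, the density of $(z_1,\dots,z_n)$ on admissible sequences is
\begin{equation}\label{eq:density}
\frac{V_0}{V_n}\prod_{i=1}^n\frac1{V_i}.
\end{equation}
\end{defi}

This is Aldous's excluded area process \cite{Aldous} with the times removed. It is also the Euclidean counterpart of the record construction in \cite[Section 2]{BS}. When discussing the step from $n$ to $n+1$, we write
\[
U:=\frac{V_n}{V_{n+1}},\qquad s:=U^{1/d}=\frac{\rho_n}{\rho_{n+1}},\qquad \theta:=\frac{z_{n+1}-z_n}{R_n},\qquad \omega(s):=(1-s^d)^{1/d}.
\]
A unit vector $\theta$ is \emph{free at radius $R$} if $z_n+R\theta\notin W_n$, and \emph{covered} otherwise.

\begin{lemma}\label{lem:step}
Given $\F_n$, the variable $U$ is uniform on $(0,1)$ and a.s.\ determines $R_n$. Given $\F_n$ and $U$, the direction $\theta$ is uniform among the free directions at radius $R_n$. Moreover,
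\begin{equation}\label{eq:R}
\omega(s)\le R_n/\rho_{n+1}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The map $z\mapsto V_n+\vol(B(z_n,|z-z_n|)\setminus W_n)$ sends Lebesgue measure on the complement of $W_n$ to Lebesgue measure on $(V_n,\infty)$. Hence $V_{n+1}$ has density $V_n/v^2$ on $(V_n,\infty)$, which means that $U$ is uniform. It also shows that our kernel is a probability density. The map is a nondecreasing function of $|z-z_n|$, so all but countably many of its values determine the radius. The law of $\theta$ follows from polar coordinates. Finally, $V_{n+1}-V_n\le R_n^d\le\vol(W_{n+1})\le V_{n+1}$.
\end{proof}

\subsection{Preliminary results on the explored set}

The first lemma is a reflection argument. It says that, for a path at its highest point so far, the explored set can only help the path to climb further. The \emph{height} of a point is its last coordinate, and $u$ denotes the absolute value of one coordinate of a uniform point on the unit sphere.

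\begin{lemma}\label{lem:reflection}
Let $n\ge1$, and assume that no ball forming $W_n$ has its center higher than $z_n$. Then, for every nondecreasing $\varphi:[0,1]\to[0,\infty)$,
\[
\E\bigl[\varphi(\theta_d)1_{\{\theta_d>0\}}\mid\F_n,U\bigr]\ge\tfrac12\,\E\varphi(u).
\]
\end{lemma}

\begin{proof}
Place $z_n$ at the origin and write $R=R_n$. Write a uniform unit vector as $(\sqrt{1-a^2}\,h,\,a)$, where $h$ is a uniform unit vector of $\R^{d-1}$ independent of $a$. Let $B(c,r)$ be one of the balls, with $c=(c',c_d)$, so that $c_d\le0$ and $|c|\ge r$. This ball covers the direction exactly when
\[
\sqrt{1-a^2}\;h\cdot c'+a\,c_d>\frac{R^2+|c|^2-r^2}{2R}.
\]
The right-hand side is positive. If the inequality holds for some $a\ge0$, then $h\cdot c'>0$, and so it holds for all values in $[-a,a]$.

Hence for each $h$ there is a threshold $t(h)\in[0,1]$ such that all directions with $a>t(h)$ are free and all those with $|a|<t(h)$ are covered. Since $\varphi$ is nondecreasing,
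\[
\E[\varphi(a);\,a>0,\text{ free}\mid h]=\tfrac12\E[\varphi(u);\,u>t(h)\mid h]\ge\tfrac12\E\varphi(u)\,\P(u>t(h)\mid h)\ge\tfrac12\E\varphi(u)\,\P(\text{free}\mid h).
\]
We average over $h$ and divide by $\P(\text{free})$.
\end{proof}

The second lemma says that the explored set is negligible in large dimension. Set
\[
S_n:=\sum_{i=0}^n(V_i/V_n)^{1/3},\qquad J:=\{d^{-2}\le U\le1-d^{-2}\},
\]
and note that $S_{n+1}=U^{1/3}S_n+1$.

\begin{lemma}\label{lem:cover}
There is $c>0$ such that the following holds for all large $d$. If $z_n\notin W_n$, then on $J$ the fraction of directions covered at radius $R_n$ is at most $e^{-cd}S_n$.
\end{lemma}

\begin{proof}
Write $R=R_n$. On $J$ we have $R^d\ge V_{n+1}-V_n\ge V_n/d^2$, so $\rho_n\le2R$ for large $d$. The set $W_n$ is a union of at most $n+1$ balls, and the ball with index $i\le n$ has radius $r\le\rho_i$. Let $\Delta\ge r$ be the distance from its center to $z_n$. If it covers any direction, it covers a cap of angular radius $\phi<\pi/2$ with
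\[
\cos\phi=\frac{R^2+\Delta^2-r^2}{2R\Delta},\qquad R\sin\phi\le r.
\]
If $R/2\le r\le R$, then $\cos\phi\ge\Delta/(2R)\ge1/4$. If $r>R$, the expression increases with $\Delta$, so $\cos\phi\ge R/(2r)\ge1/4$. In all cases, $\sin\phi\le\min(0.97,\,r/R)$. The cap is at most a fraction
\[
(\sin\phi)^{d-1}\le0.97^{2d/3-1}(r/R)^{d/3}\le0.97^{2d/3-1}d^{2/3}(V_i/V_n)^{1/3}
\]
of the sphere. It remains to sum over $i$.
\end{proof}

\subsection{Attainable exponents}

Fix $1\le k\le d-1$ and let $F=\R^k\times\{0\}$. Let $y(z)$ be the orthogonal projection of $z$ on $F^\perp$, and write $y_n=y(z_n)$. In the \emph{standard start}, $W_0=B(0,1)$, $V_0=1$, and $z_0$ is uniform in
\[
A:=\{z:\ |z|<0.9,\ |y(z)|>0.8\}.
\]
For $\delta\in(0,1)$, step $i$ is \emph{$\delta$-regular} if
\[
V_{i+1}\ge(1+\delta)V_i\qquad\text{and}\qquad R_i\le|y_i|-\delta .
\]
The second condition keeps $B_i$ at distance at least $\delta$ from $F$. Let $\sigma=\sigma_L:=\inf\{n:|y_n|\ge L\}$. Let $\mathcal E_L^\delta$ be the event that $\sigma<\infty$ and that all steps $i<\sigma$ are $\delta$-regular.

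\begin{defi}
A number $\beta>0$ is \emph{attainable for $(d,k)$} if there are $\delta,c>0$ such that, from the standard start, $\P(\mathcal E_L^\delta)\ge cL^{-\beta}$ for all $L\ge64$.
\end{defi}

\begin{lemma}\label{lem:regular}
There is $\kappa=\kappa(d,\delta)\ge1$ such that, if $n\le\sigma_L$ and the first $n$ steps are $\delta$-regular, then
\[
\rho_n\le\kappa L,\qquad |z_n|\le\kappa\rho_n,\qquad W_n\cup\{z_n\}\subset B(0,\kappa L),\qquad\sum_{i\le n}V_i^{-1}\le\kappa .
\]
\end{lemma}

\begin{proof}
For $n\ge1$ we have $\frac{\delta}{1+\delta}V_n\le V_n-V_{n-1}\le R_{n-1}^d\le L^d$. The volumes grow geometrically, so $\sum V_i^{-1}$ is bounded and $\sum_{i<n}R_i\le\sum_{i\le n}\rho_i$ is at most a constant times $\rho_n$. Finally, $W_n\cup\{z_n\}\subset B(0,1+2\sum_{i<n}R_i)$.
\end{proof}

We will always begin with the same six steps. Let $e_{k+1}$ be the first basis vector of $F^\perp$, and let
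\[
G_6:=\bigl\{|z_i-(0.85+i/4)e_{k+1}|<10^{-3}\text{ for }0\le i\le6\bigr\}.
\]
Such sequences are admissible, so $\P(G_6)>0$ by \eqref{eq:density}. On $G_6$, each $B_i$ contains a ball of radius $0.01$ disjoint from $W_i$, so the six steps are $\delta$-regular for all small $\delta$. For $d\ge5$ we also have $V_6\le1.01$, so $y_6/\rho_6$ lies within distance $0.05$ of $2.35\,e_{k+1}$.

\begin{lemma}\label{lem:criterion}
Let $G_6\supset G_7\supset\cdots$ be events with $G_n\in\F_n$, such that the first $n$ steps are $\delta$-regular on $G_n$. Let $(g_n)$ be adapted, nonnegative and uniformly bounded, with $g_6>0$ on $G_6$. If $(\rho_n^\beta g_n1_{G_n})_{n\ge6}$ is a submartingale, then $\beta$ is attainable.
\end{lemma}

\begin{proof}
A regular step at most doubles $|y_i|$, so $\sigma_L>6$ on $G_6$. Since $V_n\ge(1+\delta)^n$ on $G_n$, Lemma \ref{lem:regular} gives a deterministic $N$ with $G_N\subset\{\sigma_L<N\}$. Optional stopping at $\sigma_L\wedge N$ yields
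\[
0<\E[\rho_6^\beta g_61_{G_6}]\le(\kappa L)^\beta\,\sup_n\|g_n\|_\infty\,\P(\mathcal E_L^\delta).\qedhere
\]
\end{proof}

\section{From ancestral paths to contact points}\label{s:contact}

The aim of this section is the following proposition.

\begin{prop}\label{prop:contact}
Assume that $\beta<k$ is attainable for $(d,k)$ and that $K$ has an exposed piece of dimension $k$. Then $\P(\dim_H\C\ge\alpha)>0$ for every $\alpha\in(0,k-\beta)$.
\end{prop}

As in \cite[Section 6]{BS}, we embed a branching process by restarting the coloring in disjoint regions whose contents are controlled. Here these regions are balls centered on the red set, each containing a single point, which is blue.

\subsection{Connecting an ancestral path to a given point}

\begin{lemma}\label{lem:connect}
Let $\beta$ be attainable, with the constant $\delta$. There are $M\ge20$ and $T,c>0$ with the following property. Let $L\ge64$, and let $b\in\R^d$ satisfy
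\[
|b|\le ML,\qquad|y(b)|\ge ML/2,\qquad|b-y(b)|\le L .
\]
Then, with probability at least $cL^{-\beta}$, all of the following hold.
\begin{enumerate}
\item[(i)] At time $T$, the ball $B(0,1)$ contains exactly one rain point $z_0$, and $z_0\in A$.
\item[(ii)] There are rain points $z_1,\dots,z_n$ such that, with $z_{n+1}:=b$, each $z_{i+1}$ is the nearest point to $z_i$ among $b$ and the rain points older than $z_i$.
\item[(iii)] The balls $B_0,\dots,B_n$ are at distance at least $\delta$ from $F$, and lie in the $(ML/20)$-neighborhood of the segment $[0,b]$.
\end{enumerate}
This event depends only on the rain in that neighborhood up to time $T$.
\end{lemma}

\begin{proof}
We describe a family of admissible sequences satisfying (iii), and then compute the probability that the rain realizes one of them. Let $\eta=1/(200\kappa)$.

\smallskip
\emph{The first part of the sequence.} Take $z_0\in A$ and a path $z_0,\dots,z_\sigma$ in $\mathcal E_L^\delta$, and set $e=y_\sigma/|y_\sigma|$. We require that the angle between $e$ and $y(b)$ be at most $\eta$, and we call the resulting event $\mathcal E'$. The standard start and $\mathcal E^\delta_L$ are invariant under orthogonal maps of $F^\perp$. Hence $\P(\mathcal E')\ge c\,\P(\mathcal E_L^\delta)$ with $c>0$ independent of $L$ and $b$. Since $|z_\sigma|\le\kappa L$, we can fix $M\ge20(\kappa+1)$, depending only on $\kappa$, so large that $b-z_\sigma$ makes an angle at most $2\eta$ with $e$.

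\smallskip
\emph{The second part.} Cut $[z_\sigma,b]$ into $N+1\le9M$ equal pieces of length between $L/5$ and $L/4$. For $1\le j\le N$, let $z_{\sigma+j}$ be any point within $\eta L/10$ of the $j$-th division point. Put $n=\sigma+N$ and $z_{n+1}=b$.

Each new point, including $b$, is of the form $z_\sigma+\xi$, where $|\xi|\ge L/10$ and $\xi$ makes an angle at most $3\eta$ with $e$. Let $q$ be the center of a ball forming $W_\sigma$. By the definition of $\sigma$ we have $(q-z_\sigma)\cdot e\le0$, and $|q-z_\sigma|\le2\kappa L$ by Lemma \ref{lem:regular}. Therefore
\[
|z_\sigma+\xi-q|^2-|z_\sigma-q|^2=|\xi|^2-2\xi\cdot(q-z_\sigma)\ge|\xi|^2-12\kappa\eta L|\xi|>0 .
\]
As $z_\sigma\notin W_\sigma$, the new points lie outside $W_\sigma$. They are nearly aligned and nearly equally spaced, so the whole sequence is admissible. The new balls have radius at most $L/3$, and their centers are at distance at least $L-\eta L$ from $F$. All the balls lie within $(\kappa+1)L$ of $[0,b]$. Thus (iii) holds, and $V_i\le(2ML)^d$ for all $i$.

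\smallskip
\emph{The probability.} A.s.\ at most one sequence satisfies (i) and (ii). By the Mecke formula and \eqref{eq:measure}, the probability of realizing a sequence of our family is
\[
\int dz\int_{T>t_0>\dots>t_n>0}\exp\Bigl(-(T-t_0)-\sum_{i=0}^n(t_i-t_{i+1})V_{i+1}\Bigr)\,dt,
\]
where the outer integral runs over the family and includes the sum over $\sigma$. With independent standard exponential variables $E_i$, the inner integral is at least
\[
e^{-T}\;\P\Bigl(\sum_{i=1}^{n+1}E_i/V_i<T\Bigr)\prod_{i=1}^{n+1}V_i^{-1}.
\]
We have $\sum V_i^{-1}\le\kappa+9M$. For $T=2(\kappa+9M)$, Markov's inequality shows that the probability above is at least $1/2$.

By \eqref{eq:density}, the product $\prod_{i=1}^\sigma V_i^{-1}$ equals $V_\sigma$ times the density of the ancestral process. Moreover $V_\sigma\ge(L/\kappa)^d$ by Lemma \ref{lem:regular}. Integrating over the last $N$ points, we obtain the lower bound
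\[
\tfrac12e^{-T}\vol(A)\;\E\Bigl[1_{\mathcal E'}\,(L/\kappa)^d\,(\eta L/10)^{dN}(2ML)^{-d(N+1)}\Bigr].
\]
The powers of $L$ cancel and $N\le9M$, so this is at least $cL^{-\beta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contact}}

Let $\Sigma$, $O$ and $O^+$ be as in the definition of an exposed piece, and let $F_p$ be the affine tangent space of $\Sigma$ at $p$. Fix $p_0\in\Sigma$. We will choose first $L$ large and then $r_0$ small, with $B(p_0,2r_0)\subset O\setminus\{b_0\}$. Set
\[
\eps=\frac1{ML},\qquad r_j=\eps^jr_0,\qquad T_0=1,\qquad T_{j+1}=T_j+Tr_{j+1}^{-d}.
\]
A ball $B(p,r_j)$ with $p\in\Sigma$ is \emph{good} if at time $T_j$ it contains exactly one rain point $b$, this point is blue, and
\[
b\in O^+,\qquad|b-p|<0.9\,r_j,\qquad\dist(b,F_p)>0.8\,r_j .
\]

\medskip\noindent\textbf{The first ball.}
Choose a unit normal $e$ at $p_0$ and $\tau>0$ such that $p_0+te\in O^+$ for $0<t\le\tau$. Join $b_0$ to $p_0+\tau e$ by a path in $D$, and continue along the normal down to $p_0+1.1\,r_0e$. For $r_0$ small, this path avoids the closure of $B(p_0,r_0)$, and $B(p_0+0.85\,r_0e,\,r_0/2)\subset O^+$.

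Take finitely many closely spaced points along the path, followed by $p_0+0.85\,r_0e$. With positive probability, the rain in $Q\cup B(p_0,r_0)$ up to time $1$ consists of one point very near each of them, arriving in this order. Each of these points is closer to its predecessor than to $K$, so they are all blue. Hence $B(p_0,r_0)$ is good with positive probability. We condition on this event.

\medskip\noindent\textbf{The children of a good ball.}
Let $B(p,r)\subset B(p_0,r_0)$ be good, with $r=r_j$ and blue point $b$. There is $c_k>0$, depending only on $k$, such that we can choose $\ell=\lfloor c_kL^k\rfloor$ points $p'\in\Sigma$, at mutual distances at least $3\eps r$, each with the following properties:
\begin{itemize}
\item $|p'-p|\le r/2$, $|b-p'|\le r$ and $\dist(b,F_{p'})\ge r/2$;
\item the projection of $b$ on $F_{p'}$ is within $L\eps r$ of $p'$;
\item $\Sigma\cap B(p,r)$ lies within $\delta\eps r/2$ of $F_{p'}$.
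\end{itemize}
Indeed, suppose first that $\Sigma$ is flat. The projection of $b$ is then within $0.42\,r$ of $p$, and we take a grid of mesh $4\eps r$ within distance $L\eps r/2\le r/40$ of this projection. All the inequalities hold strictly. Since $\Sigma$ is $C^1$, they persist in the general case, for all $j$ at once, when $r_0$ is small enough in terms of $L$ and $\delta$.

For each $p'$, apply Lemma \ref{lem:connect} to the rain after time $T_j$, with origin $p'$, subspace $F_{p'}$ and unit of length $\eps r$. If the event of the lemma occurs, we call $B(p',\eps r)$ a \emph{child} of $B(p,r)$.

A child is good. To see this, note that the closed balls $\overline{B_i}$ lie in $B(p,r)$ and avoid $\Sigma$. Their union is connected and contains $b$, so it lies in $O^+\subset D$ and avoids $K$. Moreover, $b$ is the only rain point of $B(p,r)$ at time $T_j$. Hence each $z_i$ takes its color from $z_{i+1}$, and $z_0$ is blue. The other requirements follow from (i).

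The children of $B(p,r)$ are determined by $b$ and by the rain in $B(p,r)\times(T_j,T_{j+1}]$. The balls of one generation are disjoint. Given the rain up to time $T_j$, they therefore reproduce independently. Each has at most $\ell$ children, and on average at least $\mu:=c\,\ell L^{-\beta}$. Since $\alpha<k-\beta$, we can fix $L$ so large that
\[
\mu>(ML)^\alpha=\eps^{-\alpha}.
\]

\medskip\noindent\textbf{The limit set.}
An infinite line of descent shrinks to a point that is a limit of points of $\Sigma$ and of blue points. This point belongs to $\C$.

Give mass $1$ to the first ball. Give each child the mass of its parent divided by the parent's conditional mean number of children. The total mass $Y_j$ of generation $j$ is a martingale of mean $1$, and each ball of generation $j$ has mass at most $\mu^{-j}$. By conditional independence, $\E(Y_{j+1}-Y_j)^2\le\ell^2\mu^{-j}$. So $(Y_j)$ is bounded in $L^2$, and the same bound applies in every subtree.

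The limiting masses thus define a random measure $\pi$ on $\C$ of expected total mass $1$, such that $\E\sum_B\pi(\overline B)^2\le C\mu^{-j}$, where the sum is over generation $j$. Two limit points whose last common ancestor is in generation $j$ are at distance at least $r_{j+1}$. Consequently,
\[
\E\iint|x-x'|^{-\alpha}\,\pi(dx)\pi(dx')\le C\sum_jr_{j+1}^{-\alpha}\mu^{-j}<\infty .
\]
A set carrying a nonzero measure of finite $\alpha$-energy has Hausdorff dimension at least $\alpha$ \cite[Theorem 4.27]{MP}. Since $\pi\ne0$ with positive probability, the proposition follows.\qed

\section{The blue points reach the boundary}\label{s:five}

In view of Proposition \ref{prop:contact}, Theorem \ref{thm:cube} and Item 1 of Theorem \ref{thm:general} follow from the next result.

\begin{prop}\label{prop:five}
For every $d\ge5$, some $\beta<d-1$ is attainable for $(d,d-1)$.
\end{prop}

\subsection{Climbing paths}

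We keep only the paths whose height increases at every step. By Lemma \ref{lem:reflection}, these can be compared with a one-dimensional chain. For $x\ge1$, define
\[
\K g(x):=\frac d2\int_{1/x}^1\E\,g\bigl(sx+\omega(s)u\bigr)\,ds .
\]
We use the following lemma, whose proof is given in the next subsection.

\begin{lemma}\label{lem:test}
Let $d\ge5$. There are $\zeta>0$ and a bounded nondecreasing function $g:\R\to[0,\infty)$, vanishing on $(-\infty,1]$ and positive at $2$, such that $\K g\ge g+\zeta$ on $\{g>0\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:five} using Lemma \ref{lem:test}]
Here $y_n$ is the height of $z_n$. Set $x_n=y_n/\rho_n$. Choose $\delta\le\zeta/(3d\|g\|_\infty)$ so small that the steps of $G_6$ are $\delta$-regular. Then choose $\beta<d-1$ so close to $d-1$ that
\[
\delta^{d-1-\beta}\bigl(1+\zeta/(2\|g\|_\infty)\bigr)\ge1 .
\]
For $x>1$, let $I(x)$ be the set of $s\in[\delta,1-\delta]$ with $sx\ge1+\delta$. It contains all of $[1/x,1]$ except for a set of length at most $3\delta$. For $n\ge6$, let
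\[
G_{n+1}:=G_n\cap\{g(x_n)>0,\ s\in I(x_n),\ \theta_d>0\}.
\]
Such a step is $\delta$-regular. Indeed, $V_{n+1}/V_n=s^{-d}\ge1+\delta$, and $y_n=sx_n\rho_{n+1}\ge(1+\delta)\rho_{n+1}\ge R_n+\delta$.

On $G_n$ the heights have increased at every step, so Lemma \ref{lem:reflection} applies. When $\theta_d>0$, inequality \eqref{eq:R} gives
\[
x_{n+1}=sx_n+(R_n/\rho_{n+1})\theta_d\ge sx_n+\omega(s)\theta_d .
\]
Since $s$ has density $d\,s^{d-1}$, we obtain on $G_n\cap\{g(x_n)>0\}$ that
\begin{align*}
\E\bigl[s^{-\beta}g(x_{n+1})1_{G_{n+1}}\mid\F_n\bigr]
&\ge\frac d2\int_{I(x_n)}s^{d-1-\beta}\,\E\,g\bigl(sx_n+\omega(s)u\bigr)\,ds\\
&\ge\delta^{d-1-\beta}\Bigl(\K g(x_n)-\tfrac32d\delta\|g\|_\infty\Bigr)\\
&\ge\delta^{d-1-\beta}\bigl(g(x_n)+\zeta/2\bigr)\ \ge\ g(x_n).
\end{align*}
Thus $\rho_n^\beta g(x_n)1_{G_n}$ is a submartingale, and we conclude with Lemma \ref{lem:criterion}.
\end{proof}

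\subsection{Proof of Lemma \ref{lem:test}}

The Beta integral and Euler's product for the Gamma function give
\[
\gamma:=\int_0^1(1-\omega(s))\,ds=1-\frac{\Gamma(1+1/d)^2}{\Gamma(1+2/d)}=1-\prod_{n\ge1}\Bigl(1-\frac1{(nd+1)^2}\Bigr)\le\sum_{n\ge1}\frac1{(nd+1)^2}.
\]
Hence $\gamma\le2/d^2$. For $d=5$, convexity gives the better bound
\[
\gamma\le\frac1{36}+\frac1{121}+\int_{5/2}^\infty\frac{dt}{(5t+1)^2}<0.051 .
\]
Write $v=x-1$, and let $\K[v^j]$ be the image under $\K$ of the function $x\mapsto(x-1)^j$. Put $\tau=sx-1\in[0,v]$, so that
\[
\K[v^j](x)=\frac d2\int_{1/x}^1\E(\tau+\omega u)^j\,ds .
\]
With all integrals taken over $s\in[1/x,1]$, we have
\begin{equation}\label{eq:integrals}
\int\tau^j=\frac{v^{j+1}}{(j+1)x},\qquad\int\omega\ge\frac vx-\gamma,\qquad\int\tau\omega\ge\frac{v^2}{2x}-\gamma v,\qquad\int\omega^2\ge\frac vx-2\gamma .
\end{equation}

\medskip\noindent\textbf{The case $d\ge6$.}
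Let $m_d=\frac d2\,\E u$, where $\E u=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d+1}2))$. Then $m_6=16/(5\pi)$, $m_7=35/32$ and $m_{d+2}=\frac{d+2}{d+1}m_d$. So $m_d\ge1$ for all $d\ge6$. Take $f=v-1/d$. By \eqref{eq:integrals},
\begin{align*}
x(\K f-f)&\ge\frac d4v^2+v-\gamma(1+v)-\frac v2-(1+v)\Bigl(v-\frac1d\Bigr)\\
&\ge\frac{d-4}4\,v^2-\Bigl(\frac12-\frac{d-2}{d^2}\Bigr)v+\frac{d-2}{d^2}.
\end{align*}
This quadratic is positive provided that $\bigl(\frac12-\frac{d-2}{d^2}\bigr)^2<\frac{(d-4)(d-2)}{d^2}$. For $d=6$, this reads $49/324<72/324$. For $d\ge7$, the left side is smaller than $1/4$ and the right side is at least $15/49$.

Let $g=\min(f^+,N)$, and define $x_*$ by $f(x_*)=N-1$. For $1\le x\le x_*$, the arguments $sx+\omega u$ lie in $[1,x_*+1]$, where $g\ge f$. So $\K g\ge\K f>f$ on this compact interval. The function $\K g$ is nondecreasing, because $g$ is nonnegative and nondecreasing. For $x\ge x_*$ we thus have $\K g(x)\ge\K f(x_*)$. The last quantity is equivalent to $dN/4$ as $N\to\infty$, so it exceeds $N+1$ for large $N$. This proves the lemma for $d\ge6$.

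\medskip\noindent\textbf{The case $d=5$.}
Now $u$ has density $\frac32(1-u^2)$ on $[0,1]$, so that $\E u=\frac38$, $\E u^2=\frac15$ and $\E u^3=\frac18$. We use \eqref{eq:integrals} with $\gamma\le0.051$ for the lower bounds, and $\omega\le1$ for the upper bound:
\begin{align*}
x\,\K[1]&=\tfrac52v,\\
x\,\K[v]&\ge\tfrac54v^2+\tfrac{15}{16}v-\tfrac{15}{16}(0.051)(1+v),\\
x\,\K[v^2]&\ge\tfrac56v^3+\tfrac{15}{16}v^2+\tfrac12v-(0.051)(1+v)\bigl(1+\tfrac{15}8v\bigr),\\
x\,\K[v^3]&\le\tfrac58v^4+\tfrac{15}{16}v^3+\tfrac34v^2+\tfrac5{16}v .
\end{align*}
Take
\[
f=-\tfrac1{10}+v+\tfrac25v^2-\tfrac1{50}v^3 .
\]
Combining the four lines and subtracting $(1+v)f$, we find that, for $v\ge0$,
\begin{align*}
400\,x(\K f-f)&\ge3v^4-\tfrac{157}6v^3+68.7\,v^2-50.085\,v+12.715\\
&\ge3\,(v^2-4.37\,v+1.9)^2+\bigl(0.05\,v^3-0.27\,v+1.8\bigr).
\end{align*}
The last bracket is positive, since $0.27\,v<1.8$ for $v\le6$ and $0.27\,v<0.05\,v^3$ for $v\ge6$. The set $\{x\ge1:f(x)\ge0\}$ is compact, so $\K f\ge f+\zeta$ on it for some $\zeta>0$.

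Let $g(x)=\max_{1\le x'\le x}f^+(x')$ for $x\ge1$, and $g(x)=0$ for $x<1$. This function is bounded and nondecreasing, with $g(1)=0<g(2)$. If $g(x)>0$, then $g(x)=f(x')$ for some $x'\le x$, and
\[
\K g(x)\ge\K g(x')\ge\K f(x')\ge g(x)+\zeta .
\]
This completes the proof.\qed

\section{Large dimension}\label{s:large}

When $d$ is large, each step has length close to $\rho_n$ and moves a given coordinate by about $\rho_n/\sqrt d$, while $\log\rho_n$ increases by about $1/d$. This suggests that $y_n/\rho_n$ behaves like an Ornstein--Uhlenbeck process killed on the unit ball. We make this precise through the operator
\[
\L_\beta f:=\tfrac12\Delta f-x\cdot\nabla f+\beta f .
\]

\subsection{Expansion of one step}

Fix $m\ge1$ and $m$ coordinates of $\R^d$. Let $x_n\in\R^m$ be the vector formed by these coordinates of $z_n/\rho_n$.

\begin{lemma}\label{lem:expansion}
Let $\beta,p\ge0$, and let $f\in C^3(\R^m)$ have derivatives of order $j$ that are $O((1+|x|)^{p-j})$ for $0\le j\le3$. If $d$ is large and $z_n\notin W_n$, then
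\[
\E\bigl[s^{-\beta}f(x_{n+1})1_J\mid\F_n\bigr]=f(x_n)+\frac1d\L_\beta f(x_n)+O\bigl((d^{-3/2}+e^{-cd}S_n)(1+|x_n|)^p\bigr),
\]
where the implied constant depends only on $f,m,\beta,p$.
\end{lemma}

\begin{proof}
Write $x=x_n$ and $\Pi=(1+|x|)^p$. We have $x_{n+1}=sx+w\theta'$, where $\theta'$ consists of $m$ coordinates of $\theta$, and $w=R_n/\rho_{n+1}\in[\omega(s),1]$ is determined by $\F_n$ and $U$. On $J$, both $1-s$ and $1-w$ are $O(d^{-1}\log d)$.

By Lemmas \ref{lem:step} and \ref{lem:cover}, replacing $\theta$ by an independent uniform unit vector creates an error $O(e^{-cd}S_n\Pi)$. After this replacement, $\theta'$ is centered, its covariance is $d^{-1}\mathrm{Id}$, and $\E|\theta'|^3=O(d^{-3/2})$. On $J$, Taylor's formula gives
\[
s^{-\beta}\,\E[f(sx+w\theta')\mid\F_n,U]=f(x)+(1-s)\bigl(\beta f(x)-x\cdot\nabla f(x)\bigr)+\frac{\Delta f(x)}{2d}+O(d^{-3/2}\Pi).
\]
We conclude using $\P(J)=1-2d^{-2}$ and $\E[(1-s)1_J]=d^{-1}+O(d^{-2})$.
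\end{proof}

\subsection{Proof of Theorem \ref{thm:general}, Items 2 and 3}

\begin{prop}\label{prop:lower}
Let $m\ge1$ and $\beta>\nu_m$. If $d$ is large enough, then $\beta$ is attainable for $(d,k)$ for every $1\le k\le d-m$.
\end{prop}

\begin{proof}
By \eqref{eq:nu}, there is an annulus $\mathcal A=\{1+a<|x|<X\}\subset\R^m$, with $0<a<1$ and $X>3$, on which $-\L_0$ has principal Dirichlet eigenvalue $\lambda<\beta$. Let $\phi$ be a positive radial eigenfunction. It solves a linear second-order equation in $|x|$. Hence it extends smoothly a little beyond $\mathcal A$, and its gradient does not vanish on $\partial\mathcal A$. For small $\eps>0$, the function
\[
\L_\beta(\phi+\eps\phi^2)=(\beta-\lambda)\phi+\eps|\nabla\phi|^2+\eps(\beta-2\lambda)\phi^2
\]
is positive on the closure of $\mathcal A$. Multiplying $\phi+\eps\phi^2$ by a cutoff, we get a smooth compactly supported $f$ with $\{f>0\}=\mathcal A$ and $\L_\beta f\ge\zeta>0$ on $\mathcal A$.

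Define $x_n$ using the first $m$ coordinates of $F^\perp$, so that $f(x_6)>0$ on $G_6$. For $n\ge6$, let
\[
G_{n+1}:=G_n\cap\{f(x_n)>0\}\cap J .
\]
For such a step, $V_{n+1}\ge(1+d^{-2})V_n$. For large $d$, we also have $R_n\le d^{2/d}\rho_n\le(1+a/2)\rho_n\le|y_n|-a/2$. So all the steps are $\delta$-regular for some $\delta=\delta(d)>0$. Furthermore, $S_6\le7$ and $S_{n+1}\le(1-\frac1{3d^2})S_n+1$ on $J$, so $S_n\le3d^2$ on $G_n$. On $G_n\cap\{f(x_n)>0\}$, Lemma \ref{lem:expansion} gives
\[
\E\bigl[s^{-\beta}f^+(x_{n+1})1_J\mid\F_n\bigr]\ge f(x_n)+\frac\zeta d-O\bigl(d^{-3/2}+d^2e^{-cd}\bigr)\ge f(x_n)
\]
for large $d$. Thus $\rho_n^\beta f^+(x_n)1_{G_n}$ is a submartingale, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, Items 2 and 3]
In \eqref{eq:nu}, take a Lipschitz radial function equal to $0$ for $|x|\le3/2$ and to $1$ for $|x|\ge2$. It can be approximated by admissible test functions. The Gaussian probability of $\{|x|\le2\}$ tends to $0$ as $m\to\infty$, so $\nu_m\to0$.

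Given $\eps\in(0,1)$, choose $m$ with $\nu_m<\eps/2$. Propositions \ref{prop:lower} and \ref{prop:contact}, with $\beta=\eps/2$, prove Item 3. With $\eps=1/2$, this also proves Item 2 for $k\le d-m$. For $k>d-m$ and $d$ large, we have $k>3$. The exponent $3>\nu_1$ is attainable by Proposition \ref{prop:lower}, so Proposition \ref{prop:contact} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}

The lower bound follows from Proposition \ref{prop:lower} with $m=1$ and Proposition \ref{prop:contact}. For the upper bound, we need an estimate on all ancestral paths, regular or not. Below, $y_n$ is the height of $z_n$ and $x_n=y_n/\rho_n$.

\begin{prop}\label{prop:upper}
Let $0<\beta<\nu$ and let $d$ be large enough. Start the ancestral process with $W_0=\emptyset$, $V_0>0$ and $y_0\ge0$. Then
\[
\P\bigl(\exists n:\ y_n\ge1/2\text{ and }R_i\le y_i\text{ for all }i<n\bigr)\le C\rho_0^\beta(1+x_0)^3,
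\]
where $C$ depends only on $\beta$.
\end{prop}

\begin{proof}
Fix $p\in(\beta,\nu)$. The function $H_p$ has no zero $x_*\ge1$. Otherwise, $H_p(|x|)1_{\{|x|>x_*\}}$ would have Rayleigh quotient $p<\nu$ in \eqref{eq:nu}. Hence $H_p>0$ on $[1-2a,\infty)$ for some $a\in(0,1/2)$. Let $f$ be a smooth positive function on $\R$, equal to $H_p$ on this half-line and constant near $-\infty$. Then $f$ is comparable to $(1+x)^p$ on $[0,\infty)$, it satisfies the hypothesis of Lemma \ref{lem:expansion}, and $\L_\beta f=-(p-\beta)f$ on $[1-a,\infty)$.

Let $\mathcal S=\{R_n\le y_n\}$. On this event, $0\le x_{n+1}\le x_n+1$, so $f(x_{n+1})\le C_0f(x_n)$ for a constant $C_0$. We claim that, for $x_n\ge0$ and $d$ large,
\begin{equation}\label{eq:super1}
\E\bigl[s^{-\beta}f(x_{n+1})1_{\mathcal S}\mid\F_n\bigr]\le f(x_n)\Bigl(1-\frac{p-\beta}d+Cd^{-3/2}+Ce^{-cd}S_n\Bigr).
\end{equation}
If $x_n\ge1-a$, this follows from Lemma \ref{lem:expansion}, because $\E[s^{-\beta}1_{J^c}]=O(d^{-2})$. If $x_n<1-a$, then $\mathcal S$ forces $U^{-1}-1\le R_n^d/V_n\le(1-a)^d$. The left side of \eqref{eq:super1} is then at most $C(1-a)^df(x_n)$, which proves the claim.

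To absorb the last term of \eqref{eq:super1}, fix $N\ge12C_0+1$. We have $S_{n+1}^N\le2U^{N/3}S_n^N+C$, and $\E\,U^{N/3-\beta/d}\le3/N$ for $d\ge2\beta$. Therefore
\begin{equation}\label{eq:super2}
\E\bigl[s^{-\beta}f(x_{n+1})S_{n+1}^N1_{\mathcal S}\mid\F_n\bigr]\le f(x_n)\bigl(\tfrac12S_n^N+C\bigr).
\end{equation}
Add \eqref{eq:super1} to $d^{-2}$ times \eqref{eq:super2}, and recall that $S_n\ge1$. We see that, for large $d$,
\[
\rho_n^\beta f(x_n)\bigl(1+d^{-2}S_n^N\bigr)\,1_{\{R_i\le y_i\text{ for all }i<n\}}
\]
is a nonnegative supermartingale. Its initial value is at most $C\rho_0^\beta(1+x_0)^3$, since $p<3$. When the indicator equals one, it is at least $c\rho_n^\beta x_n^\beta=c\,y_n^\beta$. The maximal inequality concludes the proof.
\end{proof}

We also need to know that late descendants do not travel far. Related localization estimates appear in \cite{Preater,BBCS,LM}. From now on, $K=\partial Q$ and $b_0=0$. The ball centered at a blue rain point and reaching the site from which it took its color lies in $Q$. So this site is either the seed or the parent of the point in $\R^d$.

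\begin{lemma}\label{lem:local}
Let $d\ge2$. Almost surely, for all large $j$, every blue point is within $j^32^{-j/d}$ of the seed or of a blue point that arrived before time $2^j$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, the following two properties hold a.s.\ for all large $i$.

First, every ball of radius $i2^{-i/d}$ centered in $Q$ contains a rain point that arrived before time $2^i$. Indeed, it suffices to check $O(2^i)$ balls of half this radius, and each is empty with probability $\exp(-(i/2)^d)$.

Second, no rain point of $Q$ arriving during $(2^i,2^{i+1}]$ has $i$ ancestors that arrived during the same interval. Indeed, the ratios of successive arrival times along an ancestral path are independent and uniform, see \cite[Section 2]{Aldous}. The probability for a given point is therefore at most $(\log2)^i/i!$, and the expected number of points is $O(2^i)$.

Now follow the colors backwards from a blue point. The path reaches the seed, or a point that arrived before time $2^j$, after traveling at most $\sum_{i\ge j}i^22^{-i/d}$. For large $j$, this is at most $j^32^{-j/d}$.
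\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:dim}]
Fix $\beta\in(0,\nu)$ with $\beta>\nu-\eps$, and take $d$ large enough for Proposition \ref{prop:upper}. Set $t=2^j$ and $r=j^3t^{-1/d}$, with $j$ so large that $r<1/2$. Let $N_j$ be the number of blue points that arrived before time $t$ and lie within $r$ of $\partial Q$. By Lemma \ref{lem:local}, a.s.\ for large $j$, the set $\C$ is covered by $N_j$ closed balls of radius $r$.

Fix a face of $Q$ and measure heights from it, so that the seed has height $1$. A point that takes its color from the seed has height at least $1/2$. Hence the ancestral path of any blue point reaches height $1/2$, and satisfies $R_i\le y_i$ until then.

We count these paths, stopped at the first index $n$ with $y_n\ge1/2$, using the Mecke formula. Bound $1_{\{t_0\le t\}}$ by $e^{1-t_0/t}$, and take $W_0=\emptyset$ and $V_0=1/t$. By \eqref{eq:measure}, with the last ball omitted, the integral over the arrival times of an admissible sequence $z_0,\dots,z_n$ is at most
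\[
e\int_{t_0>\dots>t_n>0}\exp\Bigl(-\sum_{i<n}(t_i-t_{i+1})V_{i+1}-t_nV_n\Bigr)dt_0\cdots dt_n=\frac e{V_n}\prod_{i=1}^n\frac1{V_i}.
\]
This is $et$ times the density \eqref{eq:density}. The starting point $z_0$ ranges over a set of volume $O(r)$, on which $x_0\le j^3$. Summing over the faces, Proposition \ref{prop:upper} gives
\[
\E N_j\le C_d\,t\,r\,t^{-\beta/d}j^9=C_d\,j^{12}\,2^{j(d-1-\beta)/d}.
\]
For every $\alpha>d-1-\beta$, it follows that $\sum_jN_j\,(j^32^{-j/d})^\alpha<\infty$ a.s. Hence $\dim_H\C\le d-1-\beta$ a.s., which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous. Random partitions of the plane via Poissonian coloring and a self-similar process of coalescing planar partitions. \emph{Ann. Probab.} 46 (2018). arXiv:1701.00131.

\bibitem{BBCS} A.-L. Basdevant, G. Blanc, N. Curien and A. Singh. Fractal properties of the frontier in Poissonian coloring. arXiv:2302.07254.

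\bibitem{BS} A.-L. Basdevant and A. Singh. Random sequential nearest-neighbor coloring on trees. arXiv:2606.24793, 2026.

\bibitem{Breiman} L. Breiman. First exit times from a square root boundary. In \emph{Proc. Fifth Berkeley Sympos. Math. Statist. and Probability}, Vol. II, Part 2, 9--16. University of California Press, 1967.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Lebedev} N.~N. Lebedev. \emph{Special Functions and Their Applications}. Dover, 1972.

\bibitem{LM} L. Lichev and D. Mitsche. New results for the random nearest neighbor tree. arXiv:2108.13014.

\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.

\bibitem{Preater} J. Preater. A species of voter model driven by immigration. \emph{Statist. Probab. Lett.} 79 (2009), 2131--2137.

\end{thebibliography}

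\end{document}
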